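\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Isom}{Isom}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{The lattice isomorphism problem is equivalent to its even unimodular case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the isomorphism problem for arbitrary positive definite lattices reduces, in deterministic polynomial time, to the same problem for even unimodular lattices without roots. Applications are given to module lattices and to the homeomorphism problem for simply connected topological $4$-manifolds.
\end{abstract}

\section{Introduction}

The lattice isomorphism problem (LIP) asks whether two positive definite integral quadratic forms are equivalent over $\Z$. Is all of its difficulty already present for unimodular forms, which have only two genera in each rank at most? We answer this question affirmatively for the decision problem, the search problem, and the computation of automorphism groups. These results are Theorems \ref{main} and \ref{equiv}. Theorems \ref{operators} and \ref{manifolds} contain the applications.

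The closest earlier results known to us are the reductions to LIP from graph isomorphism, by Dutour Sikiri\'c, Sch\"urmann and Vallentin \cite{DSV}, and from code equivalence, by Bennett and Win \cite{BeW}. We know of no earlier reduction of general LIP to lattices of fixed determinant. Our tools are Nikulin's gluing \cite{Nik}, Zarhin's trick \cite{Zar}, Kneser's neighbours \cite{Kn}, the Barnes--Wall lattices \cite{BW}, and Banaszczyk's transference theorem \cite{Ban}.

\section{Isomorphism problems for positive definite lattices, and the main Theorem \ref{main}}

A {\it lattice} $L$ is a free $\Z$-module of finite rank with a positive definite integral symmetric bilinear form $x\cdot y$. We call $x^2=x\cdot x$ the {\it norm} of $x$ and $\sqrt{x^2}$ its {\it length}. The least norm of a non-zero vector is $\min L$, and a {\it root} is a vector of norm $2$. We put $L_\Q=L\otimes\Q$ and denote the dual of $L$ by $L^*\subset L_\Q$. The lattice is {\it even} if all norms are even, and {\it unimodular} if $L^*=L$. The symbols $\oplus$ and $L^k$ denote orthogonal sums.

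Lattices are given by Gram matrices written in binary, and isometries by integer matrices. Rational Gram matrices are covered by clearing denominators. The {\it decision problem} is to tell whether two lattices are isometric. The {\it search problem} is to find an isometry when one exists. The {\it automorphism problem} is to find generators of the isometry group $O(L)$.

Algorithms for these problems were given by Plesken and Souvignier \cite{PS} and by Haviv and Regev \cite{HR}. Their presumed hardness is the basis of the cryptographic schemes of \cite{DvW} and \cite{Hawk}. Arithmetic invariants such as the genus and the hull make some instances easier \cite{DvW}, \cite{DG}. They give no help for even unimodular lattices of a given rank.

We shall treat a slightly more general problem. A {\it lattice with subspaces} is a tuple $\mathcal L=(L;F_1,\dots,F_a)$, $a\ge0$, where each $F_j\subset L_\Q$ is a subspace given by a basis. We write $\Isom(\mathcal L,\mathcal L')$ for the set of isometries $f:L\to L'$ with $f(F_j)=F_j'$ for all $j$.

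\begin{theorem}\label{main}
There is a deterministic polynomial time algorithm with the following input and output. The input consists of two lattices with subspaces $\mathcal L,\mathcal L'$, with the same rank and the same number of subspaces, and of a positive integer $T$ written in unary. The output consists of two even unimodular lattices $N,N'$ of the same rank, both of minimum greater than $T$. They have these properties.

(1) There are maps
$$
\mathrm{ext}:\Isom(\mathcal L,\mathcal L')\to\Isom(N,N'),\qquad
\mathrm{res}:\Isom(N,N')\to\Isom(\mathcal L,\mathcal L'),
$$
computable in polynomial time, with $\mathrm{res}\circ\mathrm{ext}=\mathrm{id}$. In particular, $\mathcal L\cong\mathcal L'$ if and only if $N\cong N'$.

(2) If $\mathcal L=\mathcal L'$, then $N=N'$ and $\mathrm{res}$ is a group homomorphism.

(3) If the entries of the input Gram matrices have absolute value at most $B$, then those of the output Gram matrices have absolute value at most $B$ times a polynomial in the length of the input.
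\end{theorem}

\begin{theorem}\label{equiv}
The decision problem for arbitrary lattices is equivalent, under deterministic polynomial time many-one reductions, to its restriction to either of the following classes:

(a) even unimodular lattices without roots;

(b) odd unimodular lattices, that is, lattices in the genus of some $\Z^m$.

The search problem and the automorphism problem also reduce to their restrictions to either class, with one oracle call.
\end{theorem}

\begin{proof}
Inputs of different ranks can be replaced by a fixed non-isometric pair of rank $1$. For (a), apply Theorem \ref{main} with $a=0$ and $T=2$. For the automorphism problem, note that $\mathrm{res}$ is a surjective homomorphism, so it sends generators to generators. For (b), use $N\oplus\Z$ and $N'\oplus\Z$. Their only vectors of norm $1$ are the generators of $\Z$, so every isometry between them maps $N$ onto $N'$.
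\end{proof}

It is classical that every lattice embeds into a unimodular one, but the usual embeddings do not prove Theorem \ref{main}. To glue $L$ and $L'$ compatibly to a fixed complement, one needs to know how the unknown isometry acts on $L^*/L$. Zarhin's trick avoids this choice and gives a unimodular lattice of eight times the rank. That lattice cannot determine $L$, because each rank has only finitely many unimodular lattices.

We record the lost information modulo many small primes, using a separate copy of the unimodular lattice for each of them. The result is a lattice $S$ which determines $L$ and is spanned over $\Q$ by vectors of polynomially bounded length. We then glue $S$ to a complement whose dual has only much longer non-zero vectors.

\section{Transference, gluing and Barnes--Wall lattices}

We need three facts. The first follows from Banaszczyk's inequality $\lambda_r(\Lambda)\lambda_1(\Lambda^*)\le r$ for the successive minima of a lattice of rank $r$ \cite[Theorem 2.1]{Ban}, since $\lambda_1(\Lambda^*)\ge1$ when $\Lambda$ is unimodular.

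\begin{proposition}\label{transference}
If $\Lambda$ is unimodular of rank $r$, then the vectors of $\Lambda$ of length at most $r$ span $\Lambda_\Q$.
\end{proposition}

Only the existence of these vectors is used. The algorithm never has to find them.

The second fact is the gluing along an anti-isometry of discriminant forms \cite[Proposition 1.6.1]{Nik}, with the anti-isometry supplied by Zarhin's trick \cite{Zar}. We allow more than four squares in order to keep the construction deterministic.

\begin{proposition}\label{zarhin}
Given $d\ge1$, one can compute in polynomial time an integer $h\times h$ matrix $A$ with $h\le16\log_2(2d)$ and $AA^t=A^tA=(2d-1)I$. For every even lattice $L$ with $dL^*\subset L$, the group
$$
\Lambda(L)=\{(x,y)\in(L^*)^h\oplus(L^*)^h\ |\ y-Ax\in L^h\}
$$
is an even unimodular lattice. Its intersection with the first of the $2h$ summands $L_\Q$ is $L$.
\end{proposition}

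\begin{proof}
Write $2d-1$ as a sum of squares by repeatedly subtracting the largest possible square. One step replaces $t$ by some $t'\le2\sqrt t$, so $t'/4\le\sqrt{t/4}$. After at most $\lceil\log_2\log_2(2d)\rceil$ steps the remainder is at most $8$, and at most four more steps finish the process. Start with the $1\times1$ matrix given by the square root of the first square. For each further square $c^2$, replace $A$ by
$$
\begin{pmatrix}A&cI\\-cI&A^t\end{pmatrix}.
$$
This adds $c^2$ to the scalar $AA^t=A^tA$ and doubles the size, which gives the bound on $h$.

The group $\Lambda(L)$ contains $L^{2h}$ with index $(\det L)^h$, so its determinant is $1$. For $x\in(L^*)^h$ and $z\in L^h$,
$$
(x,Ax+z)^2=2\,(dx)\cdot x+2\,Ax\cdot z+z^2\in2\Z .
$$
Thus $\Lambda(L)$ is even and unimodular. If $(x,0)\in\Lambda(L)$, then $Ax\in L^h$. Hence $(2d-1)x=A^tAx\in L^h$, and so $x\in L^h$.
\end{proof}

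The third fact concerns the Barnes--Wall lattices \cite{BW}. We use their recursive description and the standard induction for the minimum (see \cite{For}), which also works after tensoring with another lattice.

\begin{proposition}\label{barneswall}
For $c\ge1$ there is a unimodular lattice $U_c$ of rank $2\cdot4^c$, computable in time polynomial in its rank, such that
$$
\min(\Lambda\otimes_\Z U_c)\ge2^c\quad\text{for every lattice }\Lambda .
$$
It contains $2\cdot4^c$ explicit pairwise orthogonal vectors of norm $2^c$.
\end{proposition}

\begin{proof}
Let $\mathbb G=\Z[\sqrt{-1}]$ and $\theta=1+\sqrt{-1}$. Define $B_j\subset\mathbb G^{2^j}$ by
$$
B_0=\mathbb G,\qquad B_{j+1}=\{(x,x+\theta y)\ |\ x,y\in B_j\}.
$$
We use the standard Hermitian form, and its real part when $B_j$ is regarded as a lattice over $\Z$. The module $B_j$ is the $j$-th tensor power of $B_1$ over $\mathbb G$. The Hermitian Gram matrix of $B_1$ in the basis $(1,1),(0,\theta)$ is
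$$
\begin{pmatrix}2&\bar\theta\\ \theta&2\end{pmatrix}\in\theta\cdot GL_2(\mathbb G).
$$
So the Hermitian Gram matrix of $B_{2c}$ is $2^c$ times a matrix invertible over $\mathbb G$. Dividing the form of $B_{2c}$ by $2^c$ therefore gives a unimodular lattice $U_c$. Since $\theta\mathbb G^2\subset B_1$, we have $2^c\mathbb G^{4^c}\subset B_{2c}$. This gives the orthogonal vectors.

We show by induction that $\min(\Lambda\otimes_\Z B_j)\ge2^j$. This is clear for $j=0$. A non-zero vector of $\Lambda\otimes B_{j+1}$ has the form $(x,x+\theta y)$ with $x,y\in\Lambda\otimes B_j$. If both halves are non-zero, its norm is at least $2\cdot2^j$. If one half is zero, the other is $\pm\theta y$ with $y\ne0$, and its norm is $2y^2\ge2^{j+1}$. Now take $j=2c$ and divide by $2^c$.
\end{proof}

\section{A proof of Theorem \ref{main}}

All numerical parameters, the matrix $A$, and the auxiliary lattice $U$ with its chosen vectors will be the same for both inputs. A prime sign denotes the object constructed from $\mathcal L'$.

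\medskip
{\bf Step 1. A unimodular lattice with subspaces.}
Multiply both forms by $2$, so that $L$ and $L'$ are even. Put $d=\det L\cdot\det L'$, and let $\Lambda=\Lambda(L)$ be the lattice of Proposition \ref{zarhin}. Denote its rank by $r$. Identify $L_\Q$ with the first summand $F_0$ of $\Lambda_\Q=L_\Q^{2h}$. Then $F_0,F_1,\dots,F_a$ are subspaces of $\Lambda_\Q$, and $\Lambda\cap F_0=L$.

Every $f\in\Isom(\mathcal L,\mathcal L')$, acting on each of the $2h$ summands, gives an isometry
\begin{equation}\label{g}
g:(\Lambda;F_0,\dots,F_a)\to(\Lambda';F_0',\dots,F_a').
\end{equation}
Conversely, every isometry \eqref{g} restricts on $\Lambda\cap F_0$ to an element of $\Isom(\mathcal L,\mathcal L')$.

\medskip
{\bf Step 2. Replacing the subspaces by congruences.}
Let $\pi_j$ be the orthogonal projection of $\Lambda_\Q$ onto $F_j$. Let $D$ be the least positive integer with $D\pi_j\Lambda\subset\Lambda$ and $D\pi_j'\Lambda'\subset\Lambda'$ for all $j$. Let $b$ be the least integer with $2^b>2Dr$, and put $k=(a+1)b$. Fix a map $i\mapsto j(i)$ from $\{1,\dots,k\}$ to $\{0,\dots,a\}$ which takes each value $b$ times.

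Let $\ell,p_1,\dots,p_k,q_1,\dots,q_k$ be the first $2k+1$ primes which exceed $\max(2kr,T)$ and do not divide $D$. Put $M=\Lambda^k$, and let $S$ consist of all $(x_1,\dots,x_k)\in M$ such that
\begin{equation}\label{defS}
x_1+\dots+x_k\in\ell\Lambda,\qquad x_i\in p_i\Lambda,\qquad D\pi_{j(i)}x_i\in q_i\Lambda\qquad(1\le i\le k).
\end{equation}
Each coordinate is affected by only three primes. With $m_i=\ell p_iq_i$, we have
\begin{equation}\label{sandwich}
\bigoplus_i m_i\Lambda\ \subset\ S\ \subset\ M\ \subset\ S^*\ \subset\ \bigoplus_i m_i^{-1}\Lambda .
\end{equation}

\begin{proposition}\label{rigid}
The isometries $S\to S'$ are exactly the restrictions of the maps $g\oplus\dots\oplus g$, where $g$ is an isometry \eqref{g}.
\end{proposition}

\begin{proof}
Such maps clearly take $S$ onto $S'$. Conversely, let $\gamma:S\to S'$ be an isometry, and extend it to $M_\Q$.

We attach an orthogonal projection of $M_\Q$ to each chosen prime. To $\ell$ we attach the projection $\delta$ onto the diagonal. To $p_i$ we attach the projection $e_i$ onto the $i$-th summand. To $q_i$ we attach the projection onto the copy of $F_{j(i)}$ in the $i$-th summand. After multiplication by $k$, $1$ and $D$ respectively, these projections map $M$ into itself.

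Let $p$ be a chosen prime and $\pi$ its projection. Since $\ell\nmid k$ and $q_i\nmid D$, the map $\pi$ preserves $M_p=M\otimes\Z_p$. So $M_p=X\oplus Y$, where $X=\pi M_p$ and $Y=(1-\pi)M_p$ are unimodular over $\Z_p$. Only the condition in \eqref{defS} which involves $p$ affects $S_p$, and it says that $\pi x\in pM_p$. Therefore
$$
S_p=pX\oplus Y,\qquad pS_p^*=X\oplus pY.
$$
At all other primes $S_p=S_p^*=M_p$. If $P$ is the product of the chosen primes, it follows that $M=S+PS^*$. The same holds for $M'$, and hence $\gamma(M)=M'$.

The images of $S_p$ and $pS_p^*$ in $M_p/pM_p$ are the kernel and the image of $\pi$ modulo $p$. The map $\gamma$ respects both, so
\begin{equation}\label{congr}
(\gamma\pi-\pi'\gamma)M_p\subset pM_p'
\end{equation}
for each chosen prime and its projection.

We now turn these congruences into equalities. By Proposition \ref{transference}, applied to each summand, $M_\Q$ is spanned by vectors $x\in M$ of length at most $r$. For such $x$, the vector $(\gamma e_i-e_i'\gamma)x$ has length at most $2r<p_i$. By \eqref{congr} it lies in $p_iM'$, whose non-zero vectors have length at least $p_i$. So it is zero, and $\gamma e_i=e_i'\gamma$. Thus $\gamma=g_1\oplus\dots\oplus g_k$ for some isometries $g_i:\Lambda\to\Lambda'$.

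In the same way, $k(\gamma\delta-\delta'\gamma)x$ lies in $\ell M'$ and has length at most $2kr<\ell$. So $\gamma$ preserves the diagonal, and all $g_i$ are equal to one isometry $g$.

Finally, fix $j$, and let $Q$ be the product of the $b$ primes $q_i$ with $j(i)=j$. By \eqref{congr}, the map $D(g\pi_j-\pi_j'g)$ sends $\Lambda$ into $Q\Lambda'$. It sends vectors of length at most $r$ to vectors of length at most $2Dr<2^b\le Q$. Hence it is zero, and $g(F_j)=F_j'$.
\end{proof}

{\bf Step 3. Gluing to a long complement.}
Put $m=\max m_i$. Let $c$ be the least integer with $2^c>m^4r^2$, and let $U=U_c$ be the lattice of Proposition \ref{barneswall}. Choose $u_i\in U$ with
\begin{equation}\label{u}
1+u_i^2\equiv0\pmod{m_i^2}.
\end{equation}
To do this, note that $m_i$ is odd, and write the least positive residue of $-2^{-c}$ modulo $m_i^2$ as a sum of four squares. Then take the corresponding combination of four orthogonal vectors of norm $2^c$.

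Define $\varphi:M_\Q\to M_\Q\otimes U$ by
$$
\varphi(w_1,\dots,w_k)=(w_1\otimes u_1,\dots,w_k\otimes u_k).
$$
It maps $M$ into $M\otimes U$. Its adjoint $\varphi^*$ sends $x\otimes v$ in the $i$-th summand to $(v\cdot u_i)x$. So $\varphi^*$ maps $M\otimes U$ into $M$, and $\varphi^*\varphi$ multiplies the $i$-th summand by $u_i^2$. By \eqref{sandwich} and \eqref{u},
\begin{equation}\label{into}
(1+\varphi^*\varphi)S^*\subset S .
\end{equation}
The lattice $M\oplus(M\otimes U)$ is even and unimodular. We pass to a neighbour of it, in the manner of Kneser \cite{Kn}. Put
\begin{align*}
N_0&=\{(x,y)\in M\oplus(M\otimes U)\ |\ x+\varphi^*y\in S\},\\
N&=N_0+\{(w,\varphi w)\ |\ w\in S^*\}.
\end{align*}
We identify $M_\Q$ with the first summand of $N_\Q$.

\begin{proposition}\label{closure}
The lattice $N$ is even and unimodular, and $N\cap M_\Q=S$. The vectors of $N$ of norm at most $m^2r^2$ span exactly $M_\Q$. Moreover, $\min N>T$.
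\end{proposition}

\begin{proof}
For $w\in S^*$ and $(x,y)\in N_0$, we have
$$
(w,\varphi w)\cdot(x,y)=w\cdot(x+\varphi^*y)\in\Z .
$$
Since $m_iw_i\in\Lambda$ and $\Lambda$ is even, we also have
$$
(w,\varphi w)^2=\sum_i(m_iw_i)^2\,\frac{1+u_i^2}{m_i^2}\in2\Z .
$$
Hence $N$ is an even lattice.

The index of $N_0$ in $M\oplus(M\otimes U)$ is $[M:S]$. By \eqref{into}, the vector $(w,\varphi w)$ lies in $N_0$ if and only if $w\in M$. So $[N:N_0]=[S^*:M]=[M:S]$, and $N$ is unimodular.

Clearly $S\subset N\cap M_\Q$. Let $z=(x+w,y+\varphi w)$ be any vector of $N$, with $(x,y)\in N_0$ and $w\in S^*$. Suppose that its second component is zero. Then $\varphi^*\varphi w=-\varphi^*y\in M$, so $w\in M$ by \eqref{into}. Hence $z\in N_0$, and the definition of $N_0$ gives $z\in S$.

If the second component of $z$ is not zero, then one of its $k$ entries is a non-zero vector of $m_i^{-1}(\Lambda\otimes U)$. By Proposition \ref{barneswall},
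$$
z^2\ge2^c/m^2>m^2r^2 .
$$
On the other hand, \eqref{sandwich} and Proposition \ref{transference} show that the vectors of $S$ of norm at most $m^2r^2$ span $M_\Q$. This proves the assertion about the span.

A non-zero vector of $S$ has a non-zero entry in some $p_i\Lambda$, so its norm exceeds $T$. All other non-zero vectors of $N$ have norm greater than $m^2r^2>T$.
\end{proof}

{\bf Step 4. The maps $\mathrm{ext}$ and $\mathrm{res}$.}
Let $f\in\Isom(\mathcal L,\mathcal L')$. Let $g$ be the isometry \eqref{g} which it defines, and put $\gamma=g\oplus\dots\oplus g$. Then $\gamma(S)=S'$ and $(\gamma\otimes1)\varphi=\varphi'\gamma$. So $\gamma\oplus(\gamma\otimes1)$ maps $N$ onto $N'$. We take it as $\mathrm{ext}(f)$.

Conversely, by Proposition \ref{closure}, an isometry $N\to N'$ maps $M_\Q$ onto $M_\Q'$, and hence $S$ onto $S'$. By Proposition \ref{rigid}, it acts on $M_\Q$ as $g\oplus\dots\oplus g$ for an isometry \eqref{g}. We define its image under $\mathrm{res}$ to be the restriction of $g$ to $L$.

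Thus $\mathrm{res}$ is simply restriction to one known copy of $L_\Q$ in $N_\Q$. This gives $\mathrm{res}\circ\mathrm{ext}=\mathrm{id}$ and property (2).

\medskip
{\bf Step 5. The running time and the size of the output.}
Call a number {\it small} if it is bounded by a fixed polynomial in the length of the input. The numbers $\log d$, $h$ and $r$ are small. Bases of $\Lambda,\Lambda'$ and the matrices of the projections are found by rational linear algebra in polynomial time. Hence $\log D$, $b$ and $k$ are small.

The chosen primes occur among the first $\max(2kr,T)+\lceil\log_2D\rceil+2k+1$ primes. By Chebyshev's bound, the $t$-th prime is $O(t\log t)$. So the chosen primes are small, and so are $m$, $2^c$ and the rank
$$
R=kr(1+2\cdot4^c)
$$
of $N$. In particular, the primes and the four squares needed for \eqref{u} can be found by exhaustive search. Bases of $S$, $S^*$, $N_0$ and $N$ are obtained by matrix inversion and Hermite normal form computations in polynomial time. The same is then true of the maps $\mathrm{ext}$ and $\mathrm{res}$. This proves (1).

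For (3), the inclusion $L^{2h}\subset\Lambda$ gives $r$ explicit independent vectors $v\in\Lambda$ of norm at most $2B$. In the $i$-th summands take the vectors $m_iv$ and $m_iv\otimes u$, where $u$ runs over the orthogonal vectors of Proposition \ref{barneswall}. We obtain independent vectors $v_1,\dots,v_R\in N_0$ of norm at most $2^{c+1}m^2B$.

Using the Hermite normal form, find a basis $z_1,\dots,z_R$ of $N$ with $z_t=\sum_{s\le t}\alpha_{ts}v_s$. Each $\alpha_{tt}$ is the reciprocal of an integer. After subtracting integer multiples of $v_1,\dots,v_{t-1}$ from $z_t$, we still have a basis, and all $|\alpha_{ts}|\le1$. The entries of its Gram matrix have absolute value at most $2^{c+1}m^2R^2B$. This proves (3), and with it Theorem \ref{main}.

\section{Lattices with operators and module lattices}

A {\it lattice with operators} is a lattice $L$ together with a list of endomorphisms $E_1,\dots,E_e$ of $L_\Q$. An isomorphism between two of them is an isometry $f$ with $fE_j=E_j'f$ for all $j$.

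Let $K$ be a totally real or CM number field, and let $\mathcal O\subset K$ be an order. A {\it module lattice} is a finitely generated torsion-free $\mathcal O$-module with a totally positive definite $K$-valued Hermitian form $H$. Here $\mathcal O$ is given by a $\Z$-basis and its multiplication table, and may be part of the input. The module is given by a $\Z$-basis, the action of $\mathcal O$, and the values of $H$. Isomorphisms must be $\mathcal O$-linear and preserve $H$. This is the module version of LIP, a special case of which underlies \cite{Hawk}. An isometry of the underlying lattices over $\Z$ need not be $\mathcal O$-linear, so forgetting the module structure is not by itself a reduction.

\begin{theorem}\label{operators}
The isomorphism problem for each of the following kinds of objects is polynomial time equivalent to LIP for even unimodular lattices without roots:

(1) lattices with operators;

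(2) tuples of rational bilinear forms on $\Z^n$, the first of which is symmetric and positive definite;

(3) module lattices.

This holds for each of the decision, search and automorphism versions.
\end{theorem}

\begin{proof}
Each problem contains LIP as a special case. By Theorem \ref{main}, it is enough to encode each kind of object as a lattice with subspaces.

In case (1), take $L\oplus L$ with the following subspaces: the first summand, the diagonal, and the graphs of the $E_j$. An isometry which respects the first summand also respects its orthogonal complement, so it has the form $f_1\oplus f_2$. It respects the diagonal exactly when $f_1=f_2$. It then respects the graph of $E_j$ exactly when $f_1E_j=E_j'f_1$.

In case (2), scale the first forms of both inputs by a common integer to obtain lattices. Write each other form as $x\cdot E_jy$. An isometry preserves this form exactly when it intertwines $E_j$ and $E_j'$. So we are in case (1).

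In case (3), use the positive definite form $\mathrm{Tr}_{K/\Q}H(x,y)$, scaled in the same way. As operators take the multiplications by the basis elements of $\mathcal O$. An isomorphism of these lattices with operators is $\mathcal O$-linear. It therefore preserves $\mathrm{Tr}_{K/\Q}H(\alpha x,y)=\mathrm{Tr}_{K/\Q}(\alpha H(x,y))$ for all $\alpha\in\mathcal O$, and hence preserves $H$. The converse is clear.
\end{proof}

\section{Simply connected topological $4$-manifolds}

In this section, a manifold is a closed simply connected topological $4$-manifold. We use the following results of Freedman \cite{Fr}. Every unimodular symmetric form, definite or not, is the intersection form of an oriented manifold. Two oriented manifolds admit an orientation preserving homeomorphism if and only if their forms are isometric and their Kirby--Siebenmann invariants agree. For an even form, this invariant is determined by the signature.

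A manifold can therefore be specified by a unimodular matrix and one bit. One can also start from a diagram of a framed link with unimodular linking matrix. Attaching $2$-handles to the $4$-ball along the link gives a boundary which is a homology sphere, and Freedman's theory provides a contractible manifold with which to close it. The intersection form of the result is the linking matrix. See \cite{Alg4} for the decidability of the homeomorphism problem with inputs of this kind.

\begin{theorem}\label{manifolds}
(1) The homeomorphism problem for manifolds given by intersection matrices and Kirby--Siebenmann invariants is equivalent to the decision version of LIP, under deterministic polynomial time many-one reductions. This remains true if only positive definite even forms are allowed.

(2) Graph isomorphism reduces in polynomial time to the homeomorphism problem for manifolds with positive definite even forms given by framed link diagrams.
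\end{theorem}

\begin{proof}
(1) Two manifolds with positive definite even forms are homeomorphic exactly when the forms are isometric. So Theorem \ref{equiv} reduces LIP to the homeomorphism problem. Conversely, orient both manifolds so that their signatures are non-negative. Compare the ranks, signatures, parities and Kirby--Siebenmann invariants. If one of these differs, the manifolds are not homeomorphic. If they all agree and the forms are indefinite, the forms are isometric \cite[Chapter V]{Ser}. The remaining case is one instance of LIP.

(2) Encode a graph on $n$ vertices as $\Z^n$ with its adjacency operator. The isometries of $\Z^n$ are the signed permutations. If a signed permutation conjugates one adjacency matrix to another, then so does the underlying permutation, because all entries are non-negative. Thus the encoding preserves and reflects isomorphism.

Apply the proof of Theorem \ref{operators}, and then Theorem \ref{main} with $B=1$. We obtain even unimodular $R\times R$ matrices, with $R$ and all entries bounded by a polynomial in $n$. Such a matrix $G$ is the linking matrix of the framed closure of a pure braid with at most $2R\sum_{i<j}|G_{ij}|$ crossings. This diagram can be written down in polynomial time.
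\end{proof}

All these reductions concern the worst case and increase the rank polynomially. They do not reduce search to decision, and they do not show that recognizing the particular lattice $\Z^n$ is as hard as LIP.

\end{document}
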